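# The Penrose inequality on maximal slices beyond the dominant energy condition

Claude

*Autonomous unpublished manuscript*

We determine what remains of the Penrose inequality on a maximal slice when the dominant energy condition is relaxed to $|j|\le\kappa\rho$ with $\kappa>1$, a quantitative form of the weak energy condition. For regular spherically symmetric data the inequality survives with the optimal constant $(4\kappa^2+3\kappa+1)/(\kappa+1)^3$. We also find the optimal bound when nothing is assumed about the matter inside the horizon. Without spherical symmetry no positive constant survives. For every $\kappa>1$ we construct smooth, axially symmetric data on $\mathbb R^3$ with arbitrarily small mass, in which every surface enclosing the apparent horizon has area at least $2\pi$. These data contain no minimal surfaces and no past trapped surfaces. Only the constraint equations are used.

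---

Malec and Ó Murchadha$^1$ proved the Penrose inequality for spherically symmetric maximal slices with moving matter outside the horizon. They call their hypothesis the weak energy condition, but the inequality they use, $|j|\le\rho$, is the dominant one. The distinction matters, since Jaracz$^2$ has shown by spherical examples that $\rho\ge0$ alone is not enough. This leaves the question of how the mass bound deteriorates between the two conditions. We answer it here, with and without spherical symmetry. In the spherical case we replace the Misner–Sharp mass by a quantity that remains monotone when energy travels faster than light. In the general case we construct data in which a ring of very small mass traps a whole disc.

The inequality proposed by Penrose$^3$ is the case $c=1$ of

$$m\ge c\,\sqrt{A(S)/16\pi}.\tag{1}$$

Here $m$ is the ADM mass, $S$ is a trapped surface, and $A(S)$ is the infimum of the areas of surfaces enclosing $S$. Ben-Dov$^4$ showed that the area of the apparent horizon itself cannot be used in general. Under the dominant energy condition, Hayward$^5$ removed maximality from the spherical theorem, and Huisken and Ilmanen$^6$ and Bray$^7$ settled the time-symmetric case. Allen, Bryden, Kazaras and Khuri$^8$ obtained a suboptimal $c>0$ without symmetry. A recent preprint$^9$ gives $c=1$ for general one-ended asymptotically flat data that satisfy this condition outside a weakly future outer trapped boundary. None of these theorems is used in our proofs.

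Less is known when the dominant energy condition fails. Hafemann and Kontou$^{10}$ proved a spherical inequality with an error term given by a weighted integral of $\rho-|j|$. Tippett$^{11}$ found prolate horizons violating (1) with $c=1$, in data that break the energy condition at the poles. Our spherical bound has a sharp constant and no error term. Our nonspherical examples defeat every $c>0$ while $|j|/\rho$ exceeds $1$ by as little as one wishes.

We consider smooth, asymptotically flat data $(g,K)$ with $\operatorname{tr}K=0$. The constraints are

$$16\pi\rho=\mathrm{Scal}_g-|K|^2,\qquad 8\pi j=\operatorname{div}K .\tag{2}$$

A closed surface with outward unit normal $n$ and mean curvature $p$ has outgoing null expansions

$$\theta_\pm=p\mp K(n,n).\tag{3}$$

We call it future trapped if $\theta_+\le0$, and past trapped if $\theta_-\le0$. Our energy condition is

$$|j|\le\kappa\rho .\tag{4}$$

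For $\kappa=1$ this is the dominant energy condition. The weak energy condition, together with an upper bound $(2\kappa-1)\rho$ on the principal stresses, implies (4). Conversely, given (4), the stress $\kappa^2\rho\,g$ produces an energy-momentum tensor obeying the weak energy condition. Indeed, an observer with velocity $V$ measures a positive multiple of

$$\rho-2j(V)+\kappa^2\rho|V|^2\ \ge\ \rho(1-\kappa|V|)^2 .$$

We take $\kappa>1$ throughout. The classical spherical results follow by letting $\kappa\to1$.

Begin with spherical symmetry, $g=dl^2+R^2d\Omega^2$, and let a prime denote $d/dl$. Put

$$h=R'=\tfrac12Rp,\qquad k=\tfrac12RK(n,n),\qquad \sigma=8\pi R^2\rho,\qquad \tau=8\pi R^2j(n).$$

Then $R\theta_\pm=2(h\mp k)$, condition (4) reads $|\tau|\le\kappa\sigma$, and the constraints become

$$2Rh'=1-h^2-3k^2-\sigma,\qquad 2Rk'=-4hk+\tau .\tag{5}$$

The Misner–Sharp mass$^{12}$ satisfies

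$$M=\tfrac12R(1-h^2+k^2),\qquad 2M'=h\sigma+k\tau .\tag{6}$$

At infinity $h\to1$, $k\to0$ and $M\to m$.

The proofs in Refs. 1 and 5 rest on $M'\ge0$, which can fail wherever $\kappa|k|>h$. To repair this, we define for $h\ge0$

$$M_\kappa=\tfrac12R(1-\Phi),\qquad 
\Phi=\begin{cases}h^2-k^2,& |k|\le h/\kappa,\\[3pt] \dfrac{(\kappa h-|k|)^2}{\kappa^2-1},& h/\kappa\le|k|\le\kappa h,\\[6pt] 0,&\kappa h\le|k|.\end{cases}\tag{7}$$

The values and gradients of these expressions agree on the dividing lines. Thus $\Phi$ is $C^1$ for $h>0$, and it is continuous up to $h=0$. Near infinity $M_\kappa=M$.

In the first region of (7), $2M_\kappa'\ge\sigma(h-\kappa|k|)\ge0$. In the third, $2M_\kappa'=h$. In the middle region we may take $k>0$, because (5) is invariant under $(k,\tau)\to(-k,-\tau)$. With $u=\kappa h-k\ge0$, the constraints give

$$2Ru'=\kappa(1-h^2-3k^2)+4hk-(\kappa\sigma+\tau).$$

Hence

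$$2(\kappa^2-1)M_\kappa'=\big[(\kappa^2-1)h-\kappa u\big]+u\big[\kappa h^2+3\kappa k^2-4hk-hu\big]+u(\kappa\sigma+\tau).$$

The first bracket equals $\kappa k-h$ and the second equals $3k(\kappa k-h)$. Therefore

$$2(\kappa^2-1)M_\kappa'=(\kappa k-h)(1+3ku)+u(\kappa\sigma+\tau)\ \ge0 .\tag{8}$$

So $M_\kappa$ is nondecreasing wherever $h>0$, whether or not the spheres are trapped.

A trapped sphere with $h\ge0$ has $|k|\ge h$, and then (7) gives $\Phi\le h^2(\kappa-1)/(\kappa+1)$. Integrating out to infinity, we obtain our first result.

**(I)** *Let $S$ be a future or past trapped sphere in spherically symmetric maximal data. Suppose that $p>0$ and (4) hold outside $S$. Then, with $R$ and $p$ evaluated on $S$,*

$$m\ \ge\ \frac R2\left[1-\frac{\kappa-1}{\kappa+1}\Big(\frac{Rp}{2}\Big)^2\right].\tag{9}$$

The outermost horizon considered in Ref. 1 has $p>0$ outside it, so (9) reduces to the theorem of that paper as $\kappa\to1$. If $p(S)>0$ the inequality is strict, because $\kappa|k|>h$, and hence $M_\kappa'>0$, just outside $S$.

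To eliminate $p$ we need information about the interior. Suppose that there is a regular centre and that $|j|\le\lambda\rho$ inside $S$, where $1\le\lambda\le\infty$. The value $\lambda=\infty$ stands for the condition $\rho\ge0$ alone. Put $v=|k|/\lambda$ and $f=h+v$. The function $f$ is locally Lipschitz and tends to $1$ at the centre. At almost every point where $f\ge0$, equations (5) give

$$2Rf'\le1-h^2-3k^2-4hv\le1-(h+v)(h+3v)\le1-f^2 .$$

Thus $f$ cannot rise above $1$, and

$$h+|k|/\lambda\le1\tag{10}$$

inside and on $S$. For $\lambda=1$ this is the bound on the optical scalars found in Ref. 13, whose argument we have adapted. On a trapped sphere it yields $h\le\lambda/(\lambda+1)$.

Radial projection shows that $A(S)=4\pi R_{\min}^2$, where $R_{\min}$ is the least value of $R$ on or outside $S$. If $h>0$ on and outside $S$, we combine (9) with (10). Otherwise there is an outermost sphere with $h=0$. On it $M_\kappa=R/2$, so that $m\ge R_{\min}/2$. This proves the following necessary condition for trapping.

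**(II)** *Let $S$ be a future or past trapped sphere in spherically symmetric maximal data with a regular centre. Suppose that $|j|\le\kappa\rho$ outside $S$ and $|j|\le\lambda\rho$ inside $S$. Then (1) holds, strictly, with*

$$c=1-\frac{\kappa-1}{\kappa+1}\Big(\frac{\lambda}{\lambda+1}\Big)^2 .\tag{11}$$

*In particular, if (4) holds everywhere, then*

$$m\ >\ \frac{4\kappa^2+3\kappa+1}{(\kappa+1)^3}\sqrt{\frac{A(S)}{16\pi}} .\tag{12}$$

None of these bounds can be improved. Any smooth choice of $\sigma$ and $\tau$ in (5) generates maximal data. Consider a shell of width $\omega$ that starts at $l=l_0$, where $R=1$, with

$$\sigma=\frac{2Q}{\omega}F\Big(\frac{l-l_0}{\omega}\Big),\qquad \tau=\nu\sigma .$$

Here $F\ge0$ is smooth, is supported in $(0,1)$ and has unit integral. In the variable $(l-l_0)/\omega$ the equations depend smoothly on $\omega$ down to $\omega=0$. As $\omega\to0$, therefore, $R$ stays equal to $1$ across the shell, while $(h,k)$ moves along a straight segment by $Q(-1,\nu)$.

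Start from values $0<h_0\le k_0<\kappa h_0$. Add a shell with $\nu=-\kappa$ and $Q=(\kappa k_0-h_0)/(\kappa^2-1)$. In the limit it ends at

$$(h,k)=\frac{\kappa h_0-k_0}{\kappa^2-1}\,(\kappa,1),\qquad\text{where}\qquad M=\tfrac12\big[1-\Phi(h_0,k_0)\big].\tag{13}$$

Continue in vacuum. There $M$ and $R^2k$ are constant, and $h^2-k^2=1-2M/R$ remains positive as $R$ grows. For small $\omega$ the data are thus asymptotically flat with $h,k>0$, and their mass tends to the value in (13).

Taking $k_0=h_0$ shows that (9) is optimal for each $p>0$. In this example the starting sphere is the outermost horizon, because $2R(h-k)'=1+(\kappa-1)\sigma>0$ whenever $h=k$. The mass is negative if $h_0^2>(\kappa+1)/(\kappa-1)$ and $\omega$ is small. Some restriction on the interior is therefore indispensable for every $\kappa>1$, in contrast with the case $\kappa=1$.

To see that (11) is optimal for finite $\lambda$, begin with a flat unit ball, on whose boundary $(h,k)=(1,0)$. Add a first shell with $\nu=\lambda$ and with $Q$ slightly larger than $1/(\lambda+1)$. For small $\omega$ its outer boundary $S$ is future trapped, with $h_0$ and $k_0$ both as close to $\lambda/(\lambda+1)$ as we please. Now add the shell leading to (13). The ratio $2m/R(S)$ approaches (11), and $R(S)=R_{\min}$ because $h>0$ everywhere. The case $\lambda=\infty$ follows by taking $\lambda$ large.

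The constant in (12) tends to $1$ as $\kappa\to1$. We now show that this continuity is a consequence of spherical symmetry. The metric below has the form introduced by Brill,$^{14}$ and we adjust it by the standard conformal method. The idea of accumulating a large effect over many logarithmic scales around a curve, at a small cost in curvature, comes from the drawstring constructions of Riemannian geometry.$^{15}$ Here it is applied to the extrinsic curvature.

Let $(\varpi,z,\varphi)$ be cylindrical coordinates on $\mathbb R^3$. Put $x=1-\varpi$, and let $r=\sqrt{x^2+z^2}$ be the distance from the unit circle in the plane $z=0$. A dot will denote $d/ds$, where $s=\ln r$. We take

$$g=U^4\Big[e^{2a}(dx^2+dz^2)+\varpi^2d\varphi^2\Big],\qquad U=1+\frac{m}{2\sqrt{1+\varpi^2+z^2}},\tag{14}$$

$$K=-\frac{w\,e^{a}}{U^{2}\varpi r^2}\Big[x\,(dx^2-dz^2)+2z\,dx\,dz\Big].\tag{15}$$

The functions $a(r)\ge0$ and $w(r)\ge0$ will be smooth and will vanish for $r\ge1/2$. Near $r=0$, $a$ will be constant and $w$ will be zero. The data are then smooth, maximal and asymptotically flat, with zero momentum and ADM mass $m$. Write $\delta=-\dot a$.

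The metric $\hat g$ in the brackets of (14) is a warped product over the $(x,z)$ half-plane, with a harmonic warping function $\varpi$. Its scalar curvature is therefore $2e^{-2a}\dot\delta/r^2$. On axially symmetric functions its Laplacian is $e^{-2a}\Delta$, where $\Delta$ is the Euclidean Laplacian of $\mathbb R^3$.

Let $q=we^a$ and $\hat K=U^2K$. The planar tensor $\varpi\hat K$ is traceless, and its flat divergence is $-(\dot q/r^2)\,dx$. Since $\dot q=e^a(\dot w-\delta w)$, it follows that

$$|\hat K|^2_{\hat g}=\frac{2e^{-2a}w^2}{\varpi^2r^2},\qquad |\operatorname{div}_{\hat g}\hat K|_{\hat g}=\frac{e^{-2a}|\dot w-\delta w|}{\varpi r^2}.$$

On passing from $(\hat g,\hat K)$ to $(g,K)$, these two quantities acquire the factors $U^{-12}$ and $U^{-8}$ respectively. The constraints (2) now give

$$8\pi U^4e^{2a}r^2\Big(\rho-\frac{|j|}{\kappa}\Big)=\dot\delta-4r^2\frac{\Delta U}{U}-\frac{w^2}{U^8\varpi^2}-\frac{|\dot w-\delta w|}{\kappa\,U^4\varpi}.\tag{16}$$

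Because $\kappa>1$, we can fix numbers $b$ and $\gamma$ with

$$\tfrac12\le b<1,\qquad 1<\gamma<\kappa,\qquad b\gamma>1 .\tag{17}$$

For small $\varepsilon>0$ set

$$r_1=\varepsilon^3,\qquad r_0=\frac{r_1}{4}\Big(\frac{\varepsilon}{32}\Big)^{1/(b\varepsilon)}.\tag{18}$$

Let $w=\varepsilon$ for $r_0\le r\le r_1$. Let it fall smoothly and monotonically to zero within one unit of $s$ on either side of this interval. Then $|\dot w|$ is smooth, $\int|\dot w|\,ds=2\varepsilon$, and

$$X:=\int w\,ds\le\frac1b\ln\frac{32}{\varepsilon}+4\varepsilon .$$

For $r\le1/4$ define $\delta$ by

$$\dot\delta=2w^2+\frac{|\dot w|+\delta w}{\gamma},\qquad \delta=0\ \text{ near } r=0 .\tag{19}$$

This function increases to a constant $\delta_*$, which it reaches at the outer edge of the support of $w$. The linear equation (19) gives

$$\delta_*\le2\varepsilon(1+X)e^{X/\gamma}=O\Big(\varepsilon^{\,1-1/(b\gamma)}\ln\frac1\varepsilon\Big).\tag{20}$$

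By (17), $\delta_*\to0$ as $\varepsilon\to0$. This is the step that needs $\kappa>1$.

On $1/4\le r\le1/2$ let $\delta$ be $\delta_*$ times a fixed smooth cutoff decreasing from $1$ to $0$. Set $\delta=0$ for larger $r$, and $a=\int_s^\infty\delta\,ds$. Finally put $m=C\delta_*$, with a constant $C$ independent of $\varepsilon$.

We can now check the energy condition. We have $U\ge1$ and

$$-\Delta U=\tfrac32m\,(1+\varpi^2+z^2)^{-5/2}>0 .$$

For small $\varepsilon$, the inequalities $\varpi^{-2}\le2$ and $\kappa\varpi\ge\gamma$ hold on the support of $w$. There (19) makes the right side of (16) positive. Elsewhere $K=0$, and $\dot\delta\ge0$ except on $1/4\le r\le1/2$. In that region $\dot\delta$ is bounded below by a fixed negative multiple of $\delta_*$, while $-4r^2\Delta U/U$ is bounded below by a fixed positive multiple of $m$. A sufficiently large $C$ therefore gives $|j|<\kappa\rho$ everywhere, and $m\to0$ as $\varepsilon\to0$.

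It remains to find the trapped surface. It will be a thin convex pancake around the unit disc, symmetric under $z\to-z$. Describe the upper half of its profile by a curve $(x(t),z(t))$ parametrized by Euclidean arc length. Its tangent is $(\sin\alpha,\cos\alpha)$ and its outward Euclidean normal is $n_0=(-\cos\alpha,\sin\alpha)$. Let $d$ and $\ell$ be the normal and tangential components of $(x,z)$. With a prime now denoting $d/dt$,

$$r^2=d^2+\ell^2,\qquad d'=\alpha'\ell,\qquad \ell'=1-\alpha'd,\qquad r'=\ell/r .\tag{21}$$

The bracket in (15), evaluated on $(n_0,n_0)$, equals $-r^2B$, where

$$B=\frac{d\cos\alpha+\ell\sin\alpha}{r^2}.$$

The surface of revolution consequently has

$$U^2e^a\,\theta_+=\alpha'+\frac{\cos\alpha}{\varpi}-\frac{\delta\,d}{r^2}+4\,\partial_{n_0}\ln U-\frac{wB}{U^4\varpi}.\tag{22}$$

Our curve will have $d>0$, and it will bound a convex body containing the origin of $\mathbb R^3$ in its interior. The third term in (22) is then nonpositive and the fourth is negative. To obtain $\theta_+<0$ it suffices to have

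$$\varpi\alpha'+\cos\alpha\le U^{-4}wB .\tag{23}$$

Start at $(x,z)=(-r_0,0)$ with $\alpha=0$, and solve

$$\alpha'=b\varepsilon B .\tag{24}$$

The solution for negative $t$ is the mirror image, so the profile is smooth at $t=0$. Since $|B|\le1/r$, we have $|\alpha'd|\le\varepsilon$ and hence $\ell'\ge1-\varepsilon$. Thus $\ell>0$ for $t>0$, and $r$ increases from $r_0$ without bound. As long as $\alpha\le\pi/2$, equations (21) and (24) also give $d\ge r_0$ and $\alpha'>0$.

Consider first the portion on which $r\le2r_0$. Its length is at least $r_0$, and at most $2r_0/(1-\varepsilon)\le3r_0$. On it $\alpha\le3\varepsilon$, so $\cos\alpha\ge1/2$ and $\alpha'\ge\varepsilon/(16r_0)$. Hence $\alpha\ge\varepsilon/16$ when $r=2r_0$.

From there on we use $B\ge\ell\sin\alpha/r^2$, which turns (24) into

$$\Big(\ln\tan\frac\alpha2\Big)'\ge b\varepsilon\,(\ln r)' .$$

Integration gives

$$\tan\frac\alpha2\ge\frac{\varepsilon}{32}\Big(\frac{r}{2r_0}\Big)^{b\varepsilon}.$$

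By (18), $\alpha$ reaches $\pi/2$ at a point with $r\le r_1/2$. The whole arc up to this point lies in the region where $w=\varepsilon$.

To verify (23) on the arc, note that $B\ge\cos\alpha/(4r_0)$ for $r\le2r_0$. On the remaining portion,

$$B\ge\frac{(d+\ell)\sin\alpha\cos\alpha}{r^2}\ge\frac{\sin\alpha\cos\alpha}{r}\ge\frac{\varepsilon\cos\alpha}{32r_1}.$$

In both cases $\cos\alpha\le32\varepsilon^2B$. Consequently

$$\varpi\alpha'+\cos\alpha\le\big[b(1+r_1)+32\varepsilon\big]\varepsilon B<U^{-4}\varepsilon B\tag{25}$$

for small $\varepsilon$, because $b<1$ and $U\to1$ uniformly.

Continue the profile horizontally from the end of the arc to the axis. On this segment $\alpha'=\cos\alpha=0$, $d=z>0$ and $B=x/r^2>0$, so (23) holds.

The jump in $\alpha'$ at the junction can be smoothed. Prolong the solution of (24) slightly and use $G(\alpha)$ as the tangent angle. Here $G$ is smooth, has slope between $0$ and $1$, and equals $\min(\alpha,\pi/2)$ outside a short interval around $\pi/2$. This does not increase the curvature, and it changes the position and tangent arbitrarily little. The strict inequality (25) is therefore preserved near the junction, and the horizontal segment is only slightly displaced. We obtain a smooth convex sphere $S$ with $\theta_+<0$.

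This sphere encloses the unit disc in the plane $z=0$. Any surface enclosing $S$ meets each vertical line through the disc at least twice. Moreover $g$ is at least as large as the Euclidean metric, because $a\ge0$ and $U\ge1$. Hence

$$A(S)\ge2\pi .\tag{26}$$

The examples of Ref. 4 depend on past trapped surfaces lying outside the horizon. To show that ours have none, introduce oblate spheroidal coordinates by $\varpi+iz=\cosh(\xi+i\eta)$. The surfaces of constant $\xi>0$ foliate the complement of the closed unit disc. We have

$$r=\cosh\xi-\cos\eta,\qquad dx^2+dz^2=N^2(d\xi^2+d\eta^2),\qquad N^2=r(\cosh\xi+\cos\eta).$$

The mean curvature of a spheroid has the sign of

$$\partial_\xi\ln\big(Ne^a\varpi U^4\big)\ \ge\ \Big(\frac12-\delta_*\Big)\frac{\sinh\xi}{r}+(1-2m)\tanh\xi ,$$

which is positive for small $\varepsilon$.

Next write $\zeta=x+iz$ and $W=\xi-i\eta$, so that $\zeta=1-\cosh W$. The bracket in (15) is $r^2\operatorname{Re}(d\zeta^2/\zeta)$, and the Euclidean unit normal of a spheroid is $-\sinh W/N$. On this normal the bracket takes the value

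$$\frac{r^2}{N^2}\operatorname{Re}\frac{\sinh^2W}{1-\cosh W}=-\frac{r^2(1+\varpi)}{N^2}.$$

Thus $K(n,n)\ge0$, and $\theta_-\ge p>0$ on every spheroid. Any closed embedded surface is touched from outside by one of the spheroids, and at the point of contact it too has $p>0$ and $\theta_->0$.

Finally we use a theorem of Andersson and Metzger,$^{16}$ which requires no energy condition. It states that a compact region with $\theta_+<0$ on its inner boundary and $\theta_+>0$ on its outer boundary contains a smooth outermost surface with $\theta_+=0$ enclosing the inner boundary. Applied between $S$ and a large sphere, it supplies the apparent horizon. We have proved the following.

**(III)** *For every $\kappa>1$ there are smooth, axially symmetric, asymptotically flat maximal data on $\mathbb R^3$, with $|j|<\kappa\rho$ everywhere and arbitrarily small positive ADM mass, which contain a sphere $S$ with $\theta_+<0$ and $A(S)\ge2\pi$. The outermost future apparent horizon, and every surface enclosing it, has area at least $2\pi$. There are no closed embedded minimal surfaces and no past trapped surfaces. In particular, (1) fails under condition (4) for every $c>0$.*

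The violation of the dominant energy condition in these data is also small in the integral sense. It is confined to a tube of Euclidean radius $O(\varepsilon^3)$ around the ring, outside which $K=0$ and $\rho>0$. Furthermore,

$$16\pi\int\rho\,dV_g\le\int\Big(\frac{2U^2|\dot\delta|}{r^2}+8U|\Delta U|\Big)dV_{\rm Eucl}=O(m),$$

since $\int|\dot\delta|\,ds=2\delta_*$. Adding a fixed multiple of $\int(|j|-\rho)_+\,dV_g$ to the mass therefore cannot restore (1).

We close with a comment on the hypotheses. Our examples are initial data whose matter is specified by $\rho$ and $j$. We make no claim about a matter model or about their evolution. Their scalar curvature is positive, and they are consistent with the theorems of Refs. 6 and 7 because they have no minimal surfaces. Together with Ref. 9, they determine the best constant in (1) for maximal data obeying (4): it is $1$ at $\kappa=1$ and $0$ for every $\kappa>1$. In spherical symmetry it follows instead the continuous curve (12). The dominant energy condition is thus the exact threshold for the general Penrose inequality, even on maximal slices and even if one is content with a suboptimal constant.
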